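\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\holo}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\enmo}{End}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Topology generated by Fatou--Bieberbach domains]{Fatou--Bieberbach domains generate the topology of Stein manifolds with the density property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fatou--Bieberbach domain, density property, basin of attraction, conjugating mapping}
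\subjclass[2020]{32M17, 32H02, 32H50, 32E10}

\begin{document}

\begin{abstract}
We prove that the Fatou--Bieberbach domains of a Stein manifold with the density property form a subbasis of its topology. This answers a question of Andrist. It holds both for basins of attraction and for domains biholomorphic to the manifold itself, and the number of domains that have to be intersected is bounded in terms of the dimension. Moreover, any two disjoint closed subsets can be separated by a majority vote among boundedly many basins of attraction.
\end{abstract}

\maketitle

\section{Introduction}

Fatou and Bieberbach discovered that for $n \geq 2$ the space $\CC^n$ contains proper open subsets biholomorphic to $\CC^n$. The natural setting for this phenomenon is a Stein manifold $X$ with the \textit{density property} of Varolin \cite{Var01}. This means that the complete holomorphic vector fields generate a Lie algebra which is dense in the Lie algebra of all holomorphic vector fields on $X$. A proper open subset of $X$ is called a \textit{Fatou--Bieberbach domain of the first kind} if it is biholomorphic to $\CC^n$, $n = \dim X$, and \textit{of the second kind} if it is biholomorphic to $X$. Varolin \cite{Var00} showed that both kinds exist.

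No Fatou--Bieberbach domain is relatively compact, but the intersection of several of them may be. Using a construction of Buzzard and Hubbard \cite{BH00}, Buzzard and Merenkov \cite{BM03} showed that the Fatou--Bieberbach domains form a subbasis of the topology of $\CC^n$. This was their tool for proving that a bijection which conjugates the holomorphic self-mappings of $\CC^n$ to holomorphic mappings is continuous, and for extending a theorem of Hinkkanen \cite{Hin92} to higher dimensions. Andrist \cite[Question 5.3]{And11} then asked whether the Fatou--Bieberbach domains form a subbasis in every Stein manifold with the density property.

It is known from the work of Forstneri\v{c} and Wold \cite{FW20}, see also Kusakabe \cite{Kus24}, that a Fatou--Bieberbach domain in such a manifold can avoid a given holomorphically convex \emph{compact} set. Huang, Kutzschebauch and Rong \cite{HKR26} obtain domains that avoid a hypersurface, under additional hypotheses on that hypersurface. Andrist's question requires control on the whole complement of a compact set. In $\CC^n$ this control comes from explicit automorphisms whose behaviour at infinity is known. In general no such automorphisms are at hand, and we are not aware of an earlier answer beyond $\CC^n$.

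In this article we answer the question affirmatively:

\begin{theorem}\label{thm-subbasis}
Let $X$ be a connected Stein manifold of dimension $n \geq 2$ with the density property, and let $U$ be an open neighborhood of a point $p \in X$. Then there exist Fatou--Bieberbach domains $\Omega_1, \dots, \Omega_l$ of the first kind, $l \leq 48n+27$, such that
\[
p \in \Omega_1 \cap \dots \cap \Omega_l \subset U.
\]
Each $\Omega_i$ is the basin of an attracting fixed point of a holomorphic automorphism of $X$. In particular, these basins form a subbasis of the topology of $X$.
\end{theorem}

This is a special case of a separation theorem in which neither of the two sets has to be compact or holomorphically convex:

\begin{theorem}\label{thm-majority}
Let $X$ be as above, let $A^+, A^- \subset X$ be disjoint closed sets, and put $k = 48n+27$. Then there exist $a_1, \dots, a_k \in \aut(X)$, each with two distinct attracting fixed points, whose basins $\Omega_i^+$ and $\Omega_i^-$ have the following property. Every point of $A^+$ lies in more than half of the domains $\Omega_1^+, \dots, \Omega_k^+$, and every point of $A^-$ lies in more than half of the domains $\Omega_1^-, \dots, \Omega_k^-$.
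\end{theorem}

For $A^+ = X$ it follows that $X$ is a union of $48n+27$ copies of $\CC^n$. We have not tried to optimize this number.

Next, we treat domains of the second kind, for which the point can be replaced by a holomorphically convex set:

\begin{theorem}\label{thm-second}
Let $X$ be as above, and let $U$ be an open neighborhood of a non-empty compact $\holo(X)$-convex set $K$. Then there exist Runge Fatou--Bieberbach domains $\Omega_1, \dots, \Omega_l$ of the second kind such that
\[
K \subset \Omega_1 \cap \dots \cap \Omega_l \subset U.
\]
If $K$ is a point, we can take $l = 48n+27$.
\end{theorem}

The convexity of $K$ is necessary here, since a Stein Runge domain that contains $K$ also contains its hull.

As an application, the theorem of Buzzard and Merenkov carries over to all of these manifolds, and only the injective self-mappings are needed. Complex manifolds are always assumed to be second countable and of pure dimension, and $\enmo(X)$ denotes the semigroup of holomorphic self-mappings of $X$.

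\begin{corollary}\label{cor-conjugating}
Let $X$ be as above and let $Y$ be a complex manifold. Let $\varphi \colon X \to Y$ be a bijection such that $\varphi \circ f \circ \varphi^{-1}$ is holomorphic for every injective $f \in \enmo(X)$. Then $\varphi$ is biholomorphic or anti-biholomorphic. In particular, every isomorphism $\enmo(X) \to \enmo(Y)$ is the conjugation by such a mapping.
\end{corollary}

For $n \geq 3$, the last assertion was obtained by Andrist and Wold \cite{AW14} by means of a properly embedded complex line.

Let us indicate the difficulty and the way around it. One cannot simply assign to each domain a closed set that it should avoid, because even a discrete set may be unavoidable, see Rosay and Rudin \cite{RR88} and Winkelmann \cite{Win01}. We therefore choose the obstacles while the domains are being constructed. Anders\'en--Lempert theory lets us decide the fate of a finite family of small cubes in a given shell around the part already constructed. The price is that we lose control in a further shell, whose size is known only afterwards. We construct three groups of domains in turn, in such a way that their lost shells never overlap. Within each group, the cubes come from the shifted grids used in the proof of Kolmogorov's superposition theorem, see Ostrand \cite{Ost65}. For the domains of the second kind we combine this scheme with the push-out method of Dixon and Esterle \cite{DE86}.

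\section{Moving cells by automorphisms}

From now on, $X$ is a connected Stein manifold of dimension $n \geq 2$ with the density property, realized as a closed submanifold of some $\CC^N$. The embedding will be specified in the proofs of the theorems. We write $|x|$ for the Euclidean norm and $\|x\|$ for the largest modulus of the $2N$ real coordinates of $x$. The sets
\[
X_r := \{x \in X : \|x\| \leq r\}, \quad r > 0,
\]
are compact and $\holo(X)$-convex. The empty set counts as $\holo(X)$-convex.

We say that $\theta \in \aut(X)$ is \textit{$\varepsilon$-small} on a compact set $K$ if $|\theta(x) - x| < \varepsilon$ and $|\theta^{-1}(x) - x| < \varepsilon$ for all $x \in K$. We give $\aut(X)$ the topology of locally uniform convergence of the mappings and their inverses. It is a completely metrizable topological group, and the automorphisms that are $\varepsilon$-small on $X_r$ form a basis of neighborhoods of the identity as $\varepsilon$ and $r$ vary.

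\begin{definition}
A \textit{cell} is a compact $\holo(X)$-convex set $P \subset X$ which some holomorphic chart, defined in a neighborhood of $P$, maps onto a convex subset of $\CC^n$ with non-empty interior. A finite union $L$ of pairwise disjoint cells is called \textit{$r$-admissible} if $L \cap X_r = \emptyset$ and $X_r \cup L$ is $\holo(X)$-convex.
\end{definition}

Cells arise as follows. For $c \in X$ let $\pi_c$ be the orthogonal projection of $\CC^N$ onto the affine tangent space $T_c$ of $X$ at $c$. For small $\rho$ it is a chart on $X \cap B(c,\rho)$, where $B(c,\rho)$ is the Euclidean ball. Let $E \subset B(c,\rho)$ be compact and convex, and let $C \subset \pi_c(X \cap E)$ be compact and convex with non-empty interior in $T_c$. Then
\begin{equation}\label{eq-cell}
X \cap E \cap \pi_c^{-1}(C)
\end{equation}
is a cell: it is the intersection of $X$ with a compact convex set, and $\pi_c$ maps it onto $C$. In particular, every point has a basis of neighborhoods consisting of cells.

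\begin{lemma}\label{lem-convex}
Let $Z \subset X$ be compact and $\holo(X)$-convex.
\begin{enumerate}
\item Let $Z$ be the disjoint union of compact sets $Z_1, \dots, Z_l$, and let $K_\nu \subset Z_\nu$ be compact. Assume that for every $\nu$ and every $x \in Z_\nu \setminus K_\nu$ there is a function $h$, holomorphic near $Z_\nu$, with $h(x) = 1$ and $|h| < 1$ on $K_\nu$. Then $K_1 \cup \dots \cup K_l$ is $\holo(X)$-convex. The assumption on $K_\nu$ holds in particular if $K_\nu = Z_\nu$ or if $K_\nu$ is $\holo(X)$-convex.
\item Every $q \in X \setminus Z$ lies in the interior of an arbitrarily small cell $P$ such that $Z \cap P = \emptyset$ and $Z \cup P$ is $\holo(X)$-convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hull of the union lies in $Z$. Given $x \in Z_\nu \setminus K_\nu$, extend $h$ by zero near the other pieces and approximate it on $Z$ by the Oka--Weil theorem. This shows that $x$ is not in the hull.

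(2) Choose $h \in \holo(X)$ with $|h| < 1$ on $Z$ and $h(q) = 3$. A union of two disjoint closed discs is polynomially convex, so $X_r \cap (\{|h| \leq 1\} \cup \{|h-3| \leq 1\})$ is $\holo(X)$-convex for every $r$. For large $r$, apply (1) to $Z$ and a small cell around $q$.
\end{proof}

By part (1), an $r$-admissible set is $r'$-admissible for all $r' \leq r$.

We use the Anders\'en--Lempert theorem in the following form. It is due to Anders\'en and Lempert \cite{AL92} and Forstneri\v{c} and Rosay \cite{FR93} for $\CC^n$, and to Varolin \cite{Var01} in general; see also \cite[Chapter 4]{For17} and \cite{FK22}.

\begin{theorem}\label{thm-AL}
Let $Z \subset X$ be compact and let $\phi_t \colon V \to X$, $t \in [0,1]$, be a smooth isotopy of injective holomorphic mappings on an open neighborhood $V$ of $Z$, where $\phi_0$ is the inclusion. If $\phi_t(Z)$ is $\holo(X)$-convex for every $t$, then $\phi_1$ is a uniform limit on $Z$ of automorphisms of $X$.
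\end{theorem}

The following consequence is the only form in which the density property enters the proofs of our three theorems.

\begin{lemma}\label{lem-move}
Let $K$ be a compact set, possibly empty, and let $P_1, \dots, P_l$ be cells. Assume that these $l+1$ sets are pairwise disjoint and that their union is $\holo(X)$-convex. Let $W_1, \dots, W_l \subset X \setminus K$ be non-empty open sets, and let $\varepsilon > 0$. Then there exists $\theta \in \aut(X)$ which is $\varepsilon$-small on $K$ and satisfies $\theta(P_\nu) \subset W_\nu$ for all $\nu$.
\end{lemma}

\begin{proof}
Put $L = P_1 \cup \dots \cup P_l$. The set $K \cup L$ has a basis of compact $\holo(X)$-convex neighborhoods. By Lemma \ref{lem-convex}(1) we thus find a compact $\holo(X)$-convex neighborhood $K'$ of $K$, disjoint from $L$, such that $K' \cup L$ is $\holo(X)$-convex and no $W_\nu$ is contained in $K'$. An automorphism that is sufficiently close to the identity on $K'$ is $\varepsilon$-small on $K$. So it suffices to approximate the identity on $K'$.

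Choose $c_\nu \in P_\nu$. The complement of a compact $\holo(X)$-convex set in a connected Stein manifold of dimension at least two is connected. Hence there are pairwise disjoint smooth paths $\gamma_\nu \colon [0,1] \to X \setminus K'$ from $c_\nu$ to points of $W_\nu$. By Cartan's Theorem A, $\gamma_\nu$ is a trajectory of a holomorphic vector field on $X$ that depends smoothly on time. The flows of these fields near the points $c_\nu$, together with the identity near $K'$, form an isotopy of injective holomorphic mappings near $K' \cup \{c_1, \dots, c_l\}$. Adding finitely many points to $K'$ preserves $\holo(X)$-convexity. Theorem \ref{thm-AL} gives $\theta_1 \in \aut(X)$, as close as we wish to the identity on $K'$, with $\theta_1(c_\nu) \in W_\nu$.

Now contract each $P_\nu$ towards $c_\nu$ by homotheties in a chart $\psi_\nu$ in which it is convex, and keep a neighborhood of $K'$ fixed. At every time the image of $K' \cup L$ is $\holo(X)$-convex. This follows from Lemma \ref{lem-convex}(1), applied with the functions $e^{\lambda \circ \psi_\nu}$ for affine $\lambda$. We stop when the image of $P_\nu$ lies in the neighborhood $\theta_1^{-1}(W_\nu)$ of $c_\nu$ for every $\nu$. Theorem \ref{thm-AL} gives $\theta_2 \in \aut(X)$, arbitrarily close to the identity on $K'$, with $\theta_2(P_\nu) \subset \theta_1^{-1}(W_\nu)$. We take $\theta = \theta_1 \circ \theta_2$.
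\end{proof}

\section{Coverings by admissible sets}

We first cover a single shell. The number of admissible sets that we need does not depend on the shell or on the size of the cells.

\begin{lemma}\label{lem-cover}
Let $M > 2N$ be an integer, let $0 < r < s < t$ and $\delta > 0$, and put $S = \{x \in X : s \leq \|x\| \leq t\}$. Then there exist $r$-admissible sets $L_1, \dots, L_M$, all of whose cells meet $S$ and have diameter less than $\delta$, such that every point of $S$ lies in at least $M - 2N$ of the sets $L_m$.
\end{lemma}

\begin{proof}
Let $h > 0$ be small. For $m = 1, \dots, M$ and $0 < \kappa \leq 1/2$ put
\[
G_m(\kappa) := \Big\{ u \in \RR : \dist\Big(u,\, h\ZZ + \frac{mh}{M}\Big) \geq \frac{\kappa h}{M} \Big\}.
\]
This is a union of disjoint compact intervals of length less than $h$. The sets $\RR \setminus G_m(1/2)$ are pairwise disjoint. Hence every point of $\CC^N = \RR^{2N}$ lies in $G_m(1/2)^{2N}$ for all but at most $2N$ values of $m$.

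Fix $m$. Each component of $G_m(1/2)^{2N}$ is a cube $Q$. It lies in a component $Q'$ of $G_m(1/3)^{2N}$, which lies in a component $Q''$ of $G_m(1/4)^{2N}$. These three cubes are concentric, with margins $h/(6M)$ and $h/(12M)$ between them, and their diameters are less than $\sqrt{2N}\,h$.

Since $S$ is compact, there are $\rho, \Lambda > 0$ such that the following holds for all $c \in S$. The projection $\pi_c$ is a chart on $X \cap B(c,\rho)$, its image contains $T_c \cap B(c,\rho/2)$, and
\[
|x - \pi_c(x)| \leq \Lambda |x-c|^2, \qquad |x-c| \leq 2\,|\pi_c(x) - c| \qquad \text{for } x \in X \cap B(c,\rho).
\]
We choose $h$ so small that
\[
\sqrt{2N}\,h < \min(\delta, \rho/2), \qquad 8N\Lambda h^2 < \frac{h}{12M}, \qquad r + h < s.
\]

For each cube $Q$ that meets $S$ we pick $c \in Q \cap S$ and put
\[
C := T_c \cap Q', \qquad P_Q := X \cap Q'' \cap \pi_c^{-1}(C).
\]
Every $v \in C$ equals $\pi_c(x)$ for some $x \in X \cap B(c,\rho)$. Then $|x - v| \leq 8N\Lambda h^2$, and so $x \in Q''$. Thus $P_Q$ is a cell of the form \eqref{eq-cell}, of diameter less than $\delta$. If $x \in X \cap Q$, then $|x - \pi_c(x)| \leq 2N\Lambda h^2$, and so $\pi_c(x) \in C$. Hence $X \cap Q \subset P_Q$. Let $L_m$ be the union of these finitely many, pairwise disjoint cells. It contains $S \cap G_m(1/2)^{2N}$, which gives the covering property.

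It remains to see that $L_m$ is $r$-admissible. If $G \subset \RR$ is a finite union of compact intervals, then $G^{2N} = (G + iG)^N$ is a product of planar compact sets with connected complement. It is therefore polynomially convex, and $X \cap G^{2N}$ is $\holo(X)$-convex. Let $G$ be the union of the components of $G_m(1/4)$ that meet $[-t,t]$. The cells of $L_m$ lie in different components of $G^{2N}$, so $L_m$ is $\holo(X)$-convex by Lemma \ref{lem-convex}(1).

Next let $\widetilde G = G \cup [-r,r]$, and let $J$ be the component of $\widetilde G$ containing $[-r,r]$. Then $J \subset [-r-h, r+h]$, and $J^{2N}$ is a component of $\widetilde G^{2N}$ that contains $X_r$. Each of our cubes $Q''$ contains a point $c$ with $\|c\| \geq s > r+h$, so it lies in another component. Hence $L_m \cap X_r = \emptyset$, and $X_r \cup L_m$ is $\holo(X)$-convex, again by Lemma \ref{lem-convex}(1).
\end{proof}

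Each of our domains will be produced by an infinite induction in which the next obstacle may be chosen freely, provided that it is far enough out. It is convenient to give this a name.

\begin{definition}
A \textit{procedure} is a rule that first announces the radius $r_1 = 1$. Whenever it has announced a radius $r_j > 0$, it accepts an arbitrary $r_j$-admissible set $L_j$ and then announces a radius $r_{j+1}$, which may depend on $L_1, \dots, L_j$.
\end{definition}

No bound on $r_{j+1}$ is assumed. A single procedure can thus refuse to deal with arbitrarily wide shells. The next proposition shows that this does no harm if several of them run together.

\begin{proposition}\label{prop-schedule}
Let $k = 24N+3$ procedures be given, and let $A^+, A^- \subset X$ be disjoint closed sets. Then each procedure can be supplied with an infinite sequence of sets that it accepts, in such a way that:
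\begin{enumerate}
\item no cell of a supplied set meets both $A^+$ and $A^-$;
\item for every $x \in X$ with $\|x\| \geq 2$, more than $k/2$ of the procedures receive a set containing $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M = 8N+1$ and divide the procedures into three groups of $M$ members each, indexed by $\ZZ/3\ZZ$. In round $j = 1, 2, \dots$ we serve the group $j \bmod 3$ with a covering of the shell $\{s_j \leq \|x\| \leq t_j\}$. We start with $s_1 = s_2 = s_3 = 2$ and $t_1 = 3$.

At the beginning of round $j$, the numbers $s_j < t_j$ have been chosen, and the largest radius $r$ currently announced in the group is less than $s_j$. Choose $0 < \delta < 1$ smaller than the distance between the compact sets $A^+ \cap X_{t_j+1}$ and $A^- \cap X_{t_j+1}$, if both are non-empty. Lemma \ref{lem-cover}, applied to $r < s_j < t_j$ and $\delta$, gives $M$ sets satisfying (1). We hand one of them to each member of the group. After the members have announced their new radii, we choose $s_{j+3}$ larger than $t_j$ and than all these radii, and we put $t_{j+1} := s_{j+3} + 1$. Thus
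\begin{equation}\label{eq-interlace}
t_j < s_{j+3} < t_{j+1} \quad \text{for all } j \geq 1.
\end{equation}
In particular $s_j < t_{j-2} < t_j$ for $j \geq 4$, so the induction can go on. Moreover, $t_j \to \infty$.

The intervals $[s_j,t_j]$ belonging to one group cover $[2,\infty)$, except for the gaps $(t_j, s_{j+3})$ with $j$ in the residue class of that group. By \eqref{eq-interlace}, the gaps for $j = 1, 2, \dots$ are pairwise disjoint. Hence a point $x$ with $\|x\| \geq 2$ lies in a shell of at least two of the three groups. In each of these two groups, at least $M - 2N = 6N+1$ members receive a set containing $x$. This makes $12N+2 > k/2$ procedures.
\end{proof}

\section{Basins of attraction}

Suppose that $a \in \aut(X)$ maps a cell $T$ into its interior. Since $\inte T$ is biholomorphic to a bounded convex domain, the Earle--Hamilton theorem \cite{EH70} shows that $a$ has an attracting fixed point in $\inte T$ which attracts all of $T$. Its basin is the increasing union
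\[
\Omega(a,T) := \bigcup_{l \geq 0} a^{-l}(\inte T).
\]
The basin of an attracting fixed point of an automorphism is biholomorphic to $\CC^n$, see \cite[Appendix]{RR88} and \cite{Var00}. By Liouville's theorem, $\Omega(a,T)$ is unbounded in $\CC^N$.

A compact set $L$ lies in $\Omega(a,T)$ if and only if $a^l(L) \subset \inte T$ for some $l$. Therefore the conditions $a(T) \subset \inte T$ and $L \subset \Omega(a,T)$ together define an open subset of $\aut(X)$.

In what follows, a statement involving $\pm$ is meant for both signs.

\begin{lemma}\label{lem-basin}
Let $T^+, T^-$ be disjoint cells, and let $\UU \subset \aut(X)$ be a non-empty open set all of whose elements map $T^\pm$ into $\inte T^\pm$. Then there exists $r > 0$ with the following property. If $L$ is $r$-admissible, and its cells are divided in any way into two families with unions $L^+$ and $L^-$, then there is a non-empty open set $\UU' \subset \UU$ such that
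\[
L^\pm \subset \Omega(b,T^\pm) \quad \text{for all } b \in \UU'.
\]
\end{lemma}

\begin{proof}
Fix $a \in \UU$. Choose $r_0$ and $\varepsilon_0 > 0$ such that $T^\pm \subset X_{r_0}$, and such that $a \circ \theta \in \UU$ whenever $\theta$ is $\varepsilon_0$-small on $X_{r_0}$. The basin $\Omega(a,T^\pm)$ contains a point outside $X_{r_0}$, and the orbit of this point eventually stays in $T^\pm$. Let $q^\pm$ be the last point of the orbit that lies outside $X_{r_0}$. We choose $r$ with
\[
r_0 < r < \min(\|q^+\|, \|q^-\|).
\]

Take $l \geq 1$ with $a^l(q^\pm) \in \inte T^\pm$. The points $a^j(q^\pm)$, $j \geq 1$, lie in the interior of $X_r$. By continuity, there are open neighborhoods $W^\pm \subset X \setminus X_r$ of $q^\pm$ and a number $0 < \varepsilon \leq \varepsilon_0$ such that
\[
(a \circ \theta)^{l-1}\big(a(W^\pm)\big) \subset \inte T^\pm
\]
whenever $\theta$ is $\varepsilon$-small on $X_r$.

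Now let $L = L^+ \cup L^-$ be given. Lemma \ref{lem-move} provides $\theta$ which is $\varepsilon$-small on $X_r$ and maps $L^\pm$ into $W^\pm$. Then $b = a \circ \theta$ lies in $\UU$, and $b(L^\pm) \subset a(W^\pm)$. Hence $b^l(L^\pm) \subset \inte T^\pm$. The same inclusions hold in a neighborhood $\UU' \subset \UU$ of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-majority}]
Embed $X$ as a closed submanifold of $\CC^N$ with $N = 2n+1$. After a translation and a dilation we may assume that $\|x\| \geq 2$ on $X$. In particular $X_1 = \emptyset$. Note that $24N+3 = 48n+27 = k$.

We describe a procedure. Whenever it receives a set $L_j$, it writes $L_j^+$ for the union of the cells that meet $A^+$, and $L_j^-$ for the union of the remaining cells.

The first set $L_1$ is $\holo(X)$-convex. By Lemma \ref{lem-convex}(2) we can add two further disjoint cells $T^+$ and $T^-$, keeping the union $\holo(X)$-convex. Lemma \ref{lem-move} with $K = \emptyset$ shows that the open set
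\[
\UU_1 := \{a \in \aut(X) : a(T^\pm \cup L_1^\pm) \subset \inte T^\pm\}
\]
is not empty. Once a non-empty open set $\UU_{j-1} \subset \UU_1$ has been chosen, the procedure announces the radius $r_j$ that Lemma \ref{lem-basin} associates to $\UU_{j-1}$. On receiving $L_j$, it chooses a non-empty open set $\UU_j$ such that
\[
L_j^\pm \subset \Omega(b,T^\pm) \quad \text{for all } b \in \UU_j.
\]
Shrinking $\UU_j$, we arrange that its closure lies in $\UU_{j-1}$ and that its diameter is less than $1/j$ in a fixed complete metric on $\aut(X)$. The sets $\UU_j$ then have a common element $a$. The two basins $\Omega(a,T^\pm)$ are disjoint, and they contain all the sets $L_j^\pm$, respectively.

We apply Proposition \ref{prop-schedule} to $k$ copies of this procedure. This gives automorphisms $a_1, \dots, a_k$ with basins $\Omega_i^\pm$. Let $x \in X$. For more than $k/2$ indices $i$, the $i$-th procedure receives a cell containing $x$. If $x \in A^+$, this cell meets $A^+$, and so $x \in \Omega_i^+$. If $x \in A^-$, the cell does not meet $A^+$, and so $x \in \Omega_i^-$.
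\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-subbasis}]
Apply Theorem \ref{thm-majority} to $A^+ = \{p\}$ and $A^- = X \setminus U$. Each $\Omega_i^+$ is biholomorphic to $\CC^n$ and is disjoint from $\Omega_i^-$, so it is a Fatou--Bieberbach domain of the first kind. The set $I$ of indices with $p \in \Omega_i^+$ has more than $k/2$ elements. A point $x \notin U$ lies in $\Omega_i^-$ for more than $k/2$ indices, and hence for some $i \in I$. Therefore $p \in \bigcap_{i \in I} \Omega_i^+ \subset U$.
\end{proof}

\section{Domains of the second kind}

\begin{proposition}\label{prop-pushout}
Let $K \subset \{x \in X : \|x\| < 1/2\}$ be a non-empty compact set. There is a procedure with the following property. For every sequence $L_1, L_2, \dots$ that it accepts, there exists a Runge Fatou--Bieberbach domain of the second kind which contains $K$ and is disjoint from all $L_j$.
\end{proposition}

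\begin{proof}
By adding a cell to $L_1$ if necessary, we may assume that $L_1 \neq \emptyset$. Put $\rho_j = j - 1/2$ and $O_j = L_1 \cup \dots \cup L_{j-1}$. We construct automorphisms $f_j$, $\rho_j$-admissible sets $D_j$ and radii $r_j$ such that
\begin{equation}\label{eq-push}
f_j^{-1}(O_j) \subset \inte D_j, \qquad f_j(X_{\rho_j}) \cup O_j \subset \{\|x\| < r_j\}.
\end{equation}
We start with $f_1 = \id$, $O_1 = D_1 = \emptyset$ and $r_1 = 1$.

Assume that \eqref{eq-push} holds for some $j$. Then the compact sets $f_j(X_{\rho_j})$ and $O_j$ are disjoint. We choose $\varepsilon_j > 0$ such that every holomorphic $f \colon X \to X$ with $|f - f_j| \leq 2\varepsilon_j$ on $X_{\rho_j}$ satisfies
\begin{equation}\label{eq-avoid}
f(X_{\rho_j}) \cap O_j = \emptyset.
\end{equation}
For $j > 1$ we also require $\varepsilon_j \leq \varepsilon_{j-1}/2$. For $j = 1$ we require that every such $f$ has invertible differential at some point and satisfies $K \subset f(X)$. This is possible because $K$ lies in the interior of $X_{\rho_1}$.

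Let an $r_j$-admissible set $L_j$ be given. We first push the old obstacles further out. By Lemma \ref{lem-convex}(2) there is a $\rho_{j+1}$-admissible cell $D'$. Lemma \ref{lem-move} gives an automorphism $\theta_1$, as small as we wish on $X_{\rho_j}$, with $\theta_1(D_j) \subset \inte D'$. Put $g = f_j \circ \theta_1^{-1}$. We can arrange that
\[
|g - f_j| < \varepsilon_j/2 \ \text{ on } X_{\rho_j}, \qquad g(X_{\rho_j}) \subset X_{r_j}, \qquad g^{-1}(O_j) \subset \inte D'.
\]

Now we deal with the new obstacle. Since $X$ is not compact, Lemma \ref{lem-convex}(2) gives a cell $D''$, disjoint from $D'$, such that $D_{j+1} := D' \cup D''$ is $\rho_{j+1}$-admissible and $g(D'') \cap X_{r_j} = \emptyset$. Lemma \ref{lem-move} gives an automorphism $\theta_2$, as small as we wish on $X_{r_j}$, with $\theta_2(L_j) \subset g(\inte D'')$. Put $f_{j+1} = \theta_2^{-1} \circ g$. Then $f_{j+1}^{-1}(L_j) \subset \inte D''$. Both $O_j$ and $g(X_{\rho_j})$ lie in $X_{r_j}$, so for sufficiently small $\theta_2$ we also have
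\[
f_{j+1}^{-1}(O_j) \subset \inte D', \qquad |f_{j+1} - f_j| < \varepsilon_j \ \text{ on } X_{\rho_j}.
\]
The procedure announces a radius $r_{j+1}$ so large that \eqref{eq-push} holds for $j+1$. This completes the induction.

The $f_j$ converge locally uniformly to a holomorphic mapping $f \colon X \to X$ with $|f - f_j| \leq 2\varepsilon_j$ on $X_{\rho_j}$. It is a non-degenerate limit of injective mappings on a connected manifold. By Hurwitz's theorem, it is a biholomorphism onto a domain $\Omega$, and $K \subset \Omega$. The sets $O_j$ increase and the sets $X_{\rho_j}$ exhaust $X$, so \eqref{eq-avoid} shows that $\Omega$ misses every $L_j$. In particular $\Omega \neq X$.

Finally, $f_j^{-1} \to f^{-1}$ locally uniformly on $\Omega$. Hence every $h \in \holo(\Omega)$ is the locally uniform limit of the functions $(h \circ f) \circ f_j^{-1} \in \holo(X)$. So $\Omega$ is Runge.
\end{proof}

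\begin{proof}[Proof of Theorem \ref{thm-second}]
We first choose the embedding such that
\begin{equation}\label{eq-embedding}
K \subset \{\|x\| < 1/2\}, \qquad X_2 \subset U.
\end{equation}
Let $\iota \colon X \to \CC^{2n+1}$ be a proper holomorphic embedding. If $K$ is a point, a translation and a dilation of $\iota$ achieve \eqref{eq-embedding} with $N = 2n+1$.

In general, we scale $\iota$ so that $\|\iota\| < 1/2$ on $K$. Since $K$ is $\holo(X)$-convex, the compact set $\{\|\iota\| \leq 2\} \setminus U$ is covered by finitely many sets $\{\operatorname{Re} h_\nu > 2\}$, where $h_\nu \in \holo(X)$ and $|h_\nu| < 1/2$ on $K$. We append these functions to $\iota$ as further coordinates and obtain \eqref{eq-embedding}.

Now apply Proposition \ref{prop-schedule}, with $A^+ = A^- = \emptyset$, to $24N+3$ copies of the procedure of Proposition \ref{prop-pushout}. Each of the resulting domains contains $K$. A point $x \notin U$ has $\|x\| > 2$. It thus lies in a set supplied to one of the procedures, and the corresponding domain does not contain it.
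\end{proof}

\section{Conjugating mappings}

We deduce continuity from the subbasis property in the same way as Buzzard and Merenkov \cite{BM03}. To pass from continuity to holomorphy we use two known results.

The first is Varolin's jet interpolation theorem \cite{Var00}: for all $x, x' \in X$, every complex linear isomorphism $T_xX \to T_{x'}X$ is the differential of an automorphism taking $x$ to $x'$. The second is the theorem of Bochner and Montgomery \cite{BM45}: a continuous action of a Lie group on a complex manifold by biholomorphisms is smooth in all variables jointly.

\begin{proof}[Proof of Corollary \ref{cor-conjugating}]
Let $\Omega = f(X)$ be a Fatou--Bieberbach domain of the second kind, where $f \in \enmo(X)$ is injective. Then $\varphi(\Omega)$ is the image of the injective holomorphic self-mapping $\varphi \circ f \circ \varphi^{-1}$ of $Y$, so it is open. A bijection commutes with intersections and unions. By Theorem \ref{thm-second}, $\varphi$ is therefore an open mapping, that is, $\varphi^{-1}$ is continuous.

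Invariance of domain gives $\dim Y \leq n$. If $\dim Y < n$, then $X$ would be a countable union of nowhere dense compact sets, namely of images of closed coordinate balls in $Y$. This contradicts Baire's theorem. Hence $\dim Y = n$, and $\varphi$ is a homeomorphism by invariance of domain.

Let $x \in X$. There is a non-zero complete holomorphic vector field on $X$. Transporting it by automorphisms, we obtain from Varolin's theorem complete fields $V_1, \dots, V_n$ that span $T_xX$. Their flows are conjugated by $\varphi$ to continuous actions of $\CC$ on $Y$ by biholomorphisms, and these actions are smooth. The mapping
\[
\sigma(t_1, \dots, t_n) = \exp(t_1V_1) \circ \dots \circ \exp(t_nV_n)(x)
\]
is biholomorphic near $0 \in \CC^n$, and $\varphi \circ \sigma$ is smooth. So $\varphi$ is smooth. It intertwines the transitive action of $\aut(X)$ with an action by biholomorphisms of $Y$, and hence it has constant rank. Being a homeomorphism, it is a diffeomorphism.

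The pull-back $J$ of the complex structure of $Y$ is invariant under $\aut(X)$. By Varolin's theorem, $J_x$ commutes with every complex linear automorphism of $T_xX$. It is thus complex linear, and in fact a scalar. Since $J_x^2 = -1$, we get $J_x = \pm i$. The sign is constant because $X$ is connected. Hence $\varphi$ is biholomorphic or anti-biholomorphic.

Finally, by a lemma of Schreier \cite{Sch37}, every isomorphism $\enmo(X) \to \enmo(Y)$ is the conjugation by a bijection $X \to Y$. The first part applies to this bijection.
\end{proof}

\end{document}
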